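\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pp}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Lax pairs for Kahan--Hirota--Kimura maps]{Lax pairs for Kahan--Hirota--Kimura maps: from Nahm systems to arbitrarily high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the discrete Nahm equations coincide with the Kahan--Hirota--Kimura discretisation. Up to degenerations, irreducible Nahm data give only the Euler top and the three reduced Nahm systems, all of genus one. We then give a Lax pair of a different kind for the Kahan--Hirota--Kimura discretisation of the $N\times N$ matrix Weierstrass system. For every $N$ this map is Liouville integrable and linearises on Jacobians of genus $1+N(N-1)/2$. For $N\geq3$ the very general such Jacobian is simple and the orbits are Zariski dense in it. Finally, we show that the coupled Euler tops do have a Lax pair of Nahm type with a full set of invariants.
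\end{abstract}

\maketitle

\section{Introduction}

Nahm's description of magnetic monopoles \cite{Nahm} rests on the equations
\begin{equation}\label{nahm}
\dot T_i=[T_j,T_k],\qquad T_i\in M_N:=M_{N,N}(\Cp),
\end{equation}
with $(i,j,k)$ running over the cyclic permutations of $(1,2,3)$. By imposing tetrahedral, octahedral and icosahedral symmetry, with $N=3,4,6$, Hitchin, Manton and Murray \cite{HMM} arrived at the \emph{reduced Nahm systems}
\begin{subequations}\label{rnahm}
\begin{align}
\dot x&=2x^2+y^2/8, & \dot y&=-4xy,\label{tetra}\\
\dot x&=2x^2-48y^2, & \dot y&=-6xy-8y^2,\label{octa}\\
\dot x&=2x^2-y^2, & \dot y&=-10xy+y^2.\label{icos}
\end{align}
\end{subequations}

The \emph{Kahan--Hirota--Kimura (KHK) discretisation} \cite{Kahan,HK} turns a quadratic vector field into a birational map through the substitutions
\begin{equation}\label{khk}
\dot x\to\frac{\tilde x-x}{h},\qquad xy\to\frac{\tilde xy+x\tilde y}{2},\qquad x\to\frac{x+\tilde x}{2},
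\end{equation}
where the tilde denotes one time step. Petrera, Pfadler and Suris \cite{PPS} showed that it preserves integrability in many examples, including \eqref{rnahm}, and asked for Lax representations of these maps. Kimura \cite{Kimura} and Sogo \cite{Sogo} found one for the Euler top. Gubbiotti \cite{Gub} found one for each of the systems \eqref{rnahm}, by checking that in these three cases the KHK map solves the \emph{discrete Nahm equations}
\begin{equation}\label{dnahm}
\tilde T_i-T_i=h\,(\tilde T_jT_k-\tilde T_kT_j).
\end{equation}
He also proposed a system of two coupled Euler tops as an example which this method does not reach.

All these Lax pairs describe motion on curves of genus one. The most complicated integrable KHK maps studied in \cite{PPS,PS}, such as the Clebsch system, have six variables and four invariants. Families in any dimension are known, for instance \cite{PZ,CMMOQ}, but these are built on planar dynamics. As far as we know, no KHK map has been shown to fill a simple abelian variety of dimension greater than two, with or without a Lax pair.

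In this paper we first replace the three verifications of \cite{Gub} by a criterion and a classification. Let $e_j=-\ii\sigma_j$, with $\sigma_j$ the Pauli matrices, so that $e_j^2=-1$ and $e_1e_2=e_3$. Put
\begin{equation}\label{tau}
\T=\sum_{i=1}^3e_i\otimes T_i\in M_{2N},\qquad
\tau\Bigl(1\otimes S_0+\sum_{i=1}^3e_i\otimes S_i\Bigr)=S_0 .
\end{equation}
We call the triple $T$ \emph{compatible} if, for all small $h$, the step \eqref{dnahm} from $T$ equals the KHK step of \eqref{nahm} from $T$. We call it \emph{irreducible} if the $T_i$ have no common invariant subspace other than $0$ and $\Cp^N$.

\begin{theorem}\label{thm1}
A triple is compatible if and only if all the matrices $\tau(\T^k)$ commute with $T_1,T_2,T_3$. If it is compatible and irreducible then, whatever $N$ is, the eigenvalues of $\T$ evolve, in suitable linear coordinates, by the KHK map of one of the following: the Euler top, a system \eqref{rnahm}, the restriction of the Euler top to an invariant plane, or a scalar equation $\dot z=az^2$.
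\end{theorem}

So the Nahm construction stops at genus one. Our main result passes this barrier. Consider the \emph{matrix Weierstrass system}
\begin{equation}\label{weier}
\dot q=p,\qquad \dot p=6q^2-c,\qquad q,p\in M_N,\quad c\in\Cp .
\end{equation}
Here and below scalars stand for multiples of the identity. The case $N=1$ is one of the examples of \cite{PPS}. The Hamiltonian $\tr(p^2/2-2q^3+cq)$ is cubic, so the general theory \cite{CMOQ} gives the KHK map one rational invariant and an invariant measure. Much more is true.

\begin{theorem}\label{thm2}
Let $N\geq1$, $h\neq0$ and $3h^4c\neq2$. Let $\Phi$ be the KHK map of \eqref{weier} on $\Cp^{2N^2}$, and put $g=1+N(N-1)/2$.
\begin{enumerate}
\item[(a)] $\Phi$ has the $2N\times2N$ Lax pair \eqref{LM} with spectral parameter. Its characteristic polynomial gives $N(N+1)/2$ independent invariants $H_a$.
\item[(b)] The generic spectral curve has genus $g$. Modulo simultaneous conjugation of $q$ and $p$, a generic level set of the $H_a$ is birational to the Jacobian of this curve, and $\Phi$ acts on it as a translation.
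\item[(c)] $\Phi$ preserves a rational symplectic form and has $N^2$ independent rational invariants in involution.
\item[(d)] If $N\geq3$, then for very general values of the $H_a$ the Jacobian is simple and the translation generates a Zariski dense subgroup. Every rational invariant of $\Phi$ unchanged by conjugation is then a rational function of the $H_a$.
\end{enumerate}
\end{theorem}

As usual, \emph{generic} means outside a proper subvariety, and \emph{very general} means outside countably many. Part (d) shows that these maps, of genus $4,7,11,\dots$, cannot be decomposed into maps of genus one.

The paper is arranged as follows. Section \ref{sec:nahm} recalls the Lax pair of \eqref{dnahm} and proves Theorem \ref{thm1}. Section \ref{sec:weier} proves Theorem \ref{thm2}. In section \ref{sec:concl} we draw conclusions and return to the coupled Euler tops of \cite{Gub}, for which we give a Lax pair of Nahm type with four independent invariants.

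\section{Discrete Nahm systems of Kahan--Hirota--Kimura type}\label{sec:nahm}

Following \cite{Kimura,Sogo,Gub}, set
\begin{equation}\label{AB}
A(\lambda)=T_1+\ii T_2-2\ii\lambda T_3+\lambda^2(T_1-\ii T_2),\qquad
B(\lambda)=-\ii T_3+\lambda(T_1-\ii T_2).
\end{equation}
Then \eqref{dnahm} reads $\tilde A(1-hB)=(1-h\tilde B)A$, and the spectrum of $A(1-hB)^{-1}$ is conserved.

Suppose that an affine map $\mathbf x\mapsto T(\mathbf x)$ sends a quadratic vector field to \eqref{nahm}. The rule \eqref{khk} commutes with affine maps. Hence \eqref{AB} gives a Lax pair for the KHK map of that vector field, for all small $h$, exactly when all the triples $T(\mathbf x)$ are compatible.

\subsection{The compatibility criterion}
We identify $M_N$ with $1\otimes M_N$. The map $\tau$ is then linear over $M_N$ on both sides, and triples correspond to the elements of $\ker\tau$. With $\pi=\mathrm{id}-\tau$, consider the two equations
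\begin{equation}\label{two}
\tilde\T-\T=h\,\pi(\tilde\T\T),\qquad \tilde\T-\T=h\,\pi(\T\tilde\T).
\end{equation}
The first is \eqref{dnahm}, and their average is the KHK discretisation of \eqref{nahm}. For small $h$ each of these three linear equations has a unique solution. So $T$ is compatible if and only if the two equations \eqref{two} have the same solution.

The first equation says that $(1+h\tilde\T)(1-h\T)\in M_N$, and the second that $(1-h\T)(1+h\tilde\T)\in M_N$. Since $\tau(1+h\tilde\T)=1$, their solutions are respectively
\begin{equation}\label{sol}
1+h\tilde\T=G^{-1}(1-h\T)^{-1},\qquad 1+h\tilde\T=(1-h\T)^{-1}G^{-1},
\end{equation}
where
\[
G=\tau\bigl((1-h\T)^{-1}\bigr)=\sum_{k\geq0}h^k\,\tau(\T^k).
\]
They agree for all small $h$ if and only if each $\tau(\T^k)$ commutes with $\T$, that is, with each $T_i$. This is the first claim of Theorem \ref{thm1}.

\begin{remark}\label{rem:schur}
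Suppose that a subgroup of $SU(2)$ acts irreducibly on $\Cp^N$, and that $\T$ commutes with its action on $\Cp^2\otimes\Cp^N$. By Schur's lemma each $\tau(\T^k)$ is a scalar, so $T$ is compatible. The representations of dimension $3,4,6$ used in \cite{HMM} are irreducible for the corresponding binary polyhedral groups. This gives the three coincidences found in \cite{Gub} with no computation.
\end{remark}

\subsection{Classification}
Let $T$ be compatible and irreducible. By Schur's lemma $\tau$ takes scalar values on the commutative algebra $\Cp[\T]$, so there it equals $\tr/(2N)$. All elements of $\Cp[\T]\cap\ker\tau$ are therefore compatible, and by \eqref{sol} the orbit of $\T$ stays in this space.

Let $z_a$ be the distinct eigenvalues of $\T$, and $N\gamma_a$ their algebraic multiplicities. Then $\sum\gamma_a=2$. Evaluation at $z_a$ is a character of $\Cp[\T]$. Applying it to \eqref{two}, we see that the eigenvalues evolve by the KHK map of
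\begin{equation}\label{eig}
\dot z_a=z_a^2-\frac12\sum_b\gamma_bz_b^2,\qquad \sum_a\gamma_az_a=0 .
\end{equation}

It remains to find the possible weights. Fix $a$ and write $\gamma=\gamma_a$. Let $P\in\Cp[\T]$ be the projector onto the generalised eigenspace of $z_a$. Then $\tau(P)=\gamma/2$, so $\mathcal R=P-\gamma/2$ has the form $\sum e_i\otimes R_i$. From $P^2=P$ we get $\mathcal R^2=(1-\gamma)\mathcal R+\gamma(2-\gamma)/4$, which means
\begin{equation}\label{casimir}
[R_j,R_k]=(1-\gamma)R_i,\qquad -\sum_iR_i^2=\frac{\gamma(2-\gamma)}4 .
\end{equation}
If $\gamma\ne1$, the matrices $S_i=R_i/(1-\gamma)$ represent $\mathfrak{so}(3)$. On an irreducible summand of dimension $m$ one has $-\sum S_i^2=(m^2-1)/4$. Comparison with \eqref{casimir} gives $m^2(1-\gamma)^2=1$. Hence
\begin{equation}
\gamma_a=1\pm\frac1{m_a},\qquad m_a\in\{1,2,\dots,\infty\}.
\end{equation}

In particular $\gamma_a\geq1/2$, and there are at most four eigenvalues. With four, all the weights are $1/2$. With three, no weight exceeds $1$, so $\sum1/m_a=1$ and $(m_a)$ is one of
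\[
(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(2,2,\infty).
\]
The following table identifies \eqref{eig} in the four main cases. The Euler top is $\dot\omega_i=\omega_j\omega_k$, and $\epsilon_1,\epsilon_2=\pm1$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
(\gamma_a)&\text{system}&(z_a)&z_a^2-\dot z_a\\ \hline
(\frac12,\frac12,\frac12,\frac12)&\text{Euler top}&\frac12(\epsilon_1\omega_1+\epsilon_2\omega_2+\epsilon_1\epsilon_2\omega_3)&\frac14\sum\omega_i^2\\
(\frac23,\frac23,\frac23)&\text{\eqref{tetra}}&(-2x\pm\frac{\ii\sqrt3}{2}y,\ 4x)&8x^2-\frac12y^2\\
(\frac12,\frac34,\frac34)&\text{\eqref{octa}}&(-3x-24y,\ -3x+16y,\ 5x)&15x^2+240y^2\\
(\frac12,\frac23,\frac56)&\text{\eqref{icos}}&(-5x+4y,\ -5x-3y,\ 7x)&35x^2+7y^2
\end{array}
\]
In each row $\sum\gamma_az_a=0$ and the last entry does not depend on $a$, which gives \eqref{eig}. The case $(2,2,\infty)$ is the first row restricted to $\omega_1=\omega_2$. With two eigenvalues \eqref{eig} is a scalar equation $\dot z=az^2$, and with one it is the rest point $z=0$. This completes the proof of Theorem \ref{thm1}.

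\begin{remark}
Reducible triples give no further spectral invariants. Any triple is conjugate to a block triangular one with irreducible diagonal blocks. If it is compatible, so are these blocks, by the criterion. They evolve independently, and the characteristic polynomial of $A(1-hB)^{-1}$ is the product of theirs.
\end{remark}

\section{The discrete matrix Weierstrass system}\label{sec:weier}

\subsection{Lax pair}
The KHK discretisation of \eqref{weier} is
\begin{equation}\label{dweier}
\frac{q_{n+1}-q_n}{h}=\frac{p_n+p_{n+1}}2,\qquad
\frac{p_{n+1}-p_n}{h}=3(q_nq_{n+1}+q_{n+1}q_n)-c .
\end{equation}
Put
\[
X_n=1-3h^2q_n,\qquad \alpha=4,\qquad \beta=2-3h^4c\neq0 .
\]
Solving \eqref{dweier} for the momenta gives the equivalent system
\begin{equation}\label{mom}
\begin{aligned}
6h^3p_n&=4X_n-\beta-(X_nX_{n+1}+X_{n+1}X_n),\\
6h^3p_{n+1}&=-4X_{n+1}+\beta+(X_nX_{n+1}+X_{n+1}X_n).
\end{aligned}
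\end{equation}
For generic $X$ the operator $W\mapsto XW+WX$ is invertible. So the first line defines a birational change of variables $(q_n,p_n)\leftrightarrow(X_n,X_{n+1})$, which commutes with conjugation. Equating the two expressions for $p_n$, we find that $W=X_{n+1}+X_{n-1}$ solves $X_nW+WX_n=8X_n-2\beta$. The right-hand side is a function of $X_n$ alone, and so
\begin{equation}\label{mcm}
X_{n+1}+X_{n-1}=\alpha-\beta X_n^{-1}.
\end{equation}
From now on we write $(X,Y)=(X_n,X_{n+1})$ and
\[
\Phi(X,Y)=(Y,Z),\qquad Z=\alpha-X-\beta Y^{-1}.
\]

For $f\in M_N$ and $\kappa\in\Cp$ let
$V(f,\kappa)=\left(\begin{smallmatrix}f&1\\ \kappa&0\end{smallmatrix}\right)\in M_{2N}$, and define
\begin{equation}\label{LM}
\begin{aligned}
L_n(\lambda)&=V(\alpha-Y,\lambda)\,V(\alpha-X,\lambda)\,V(Y,\lambda)\,V(X,\lambda+\beta),\\
M_n(\lambda)&=V(X+\beta Y^{-1},\lambda).
\end{aligned}
\end{equation}
The product formula
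\[
V(a,\kappa_1)V(b,\kappa_2)V(d,\kappa_3)=
\begin{pmatrix}abd+\kappa_2d+\kappa_3a&ab+\kappa_2\\ \kappa_1(bd+\kappa_3)&\kappa_1b\end{pmatrix}
\]
yields the identity
\begin{equation}\label{refac}
V(\alpha-X,\lambda)V(Y,\lambda)V(X,\lambda+\beta)=V(Z,\lambda)V(Y,\lambda+\beta)V(\alpha-Z,\lambda).
\end{equation}
Thus $L_n=QM_n$ and $L_{n+1}=M_nQ$, with $Q=V(\alpha-Y,\lambda)V(Z,\lambda)V(Y,\lambda+\beta)$. We obtain the Lax equation
\begin{equation}\label{lax}
L_{n+1}(\lambda)M_n(\lambda)=M_n(\lambda)L_n(\lambda).
\end{equation}
Conversely, \eqref{lax} determines $L_{n+1}$, whose lower right block is $\lambda^2+\lambda(\alpha-Y)X_{n+2}$. So for generic data \eqref{lax} is equivalent to \eqref{mcm}.

\begin{remark}
For $N=1$ the reduction of \eqref{dweier} to an additive QRT map is known \cite{PPS,HQ}. Identity \eqref{refac} is a form of the B\"acklund transformation of the periodic dressing chain \cite{VS,Adler,NY}, whose non-abelian version is studied in \cite{Bobrova}. The new point is that the matrix KHK map, with its symmetrised products, is birationally conjugate to a map of this kind. In section \ref{sec:lin} we adapt the method of van Moerbeke and Mumford \cite{vMM} to the non-generic spectral curves of \eqref{LM}.
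\end{remark}

\subsection{Spectral curves}\label{sec:curves}
We first describe a family of curves. Section \ref{sec:lin} will show that they are the spectral curves. Let $S\subset\Cp^3$ be the rational surface
\[
\mu\nu=\lambda^3(\lambda+\beta),
\]
which is singular only at the origin $o$. With $k=\alpha^2+\beta$, introduce
\[
\xi=\mu+\nu-2\lambda^2-k\lambda,\qquad \eta=\mu-\nu .
\]
In the coordinates $(\xi,\lambda,\eta)$, the surface $S$ is the part $w=1$ of the sextic
\begin{equation}\label{sextic}
\bar S:\quad \eta^2=4\alpha^2\lambda^3+4w\xi\lambda^2+w^2(w\xi+k\lambda)^2
\end{equation}
in $\mathbb P(1,1,2,3)$, where $w,\xi,\lambda,\eta$ have weights $1,1,2,3$. This sextic avoids the singular points of the ambient space. Its curve at infinity, $w=0$, consists of the points $(\xi:\lambda:\eta)=(\theta:1:2\alpha)$, where $\bar S$ is smooth, and of the point $(1:0:0)$.

Let $\Pp$ be the affine space of the polynomials
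\begin{equation}\label{F}
F=\xi^N+\sum H_{ijl}\,\xi^i\lambda^j\eta^l,\qquad l\in\{0,1\},\quad i<N,\quad i+2j+3l\leq N .
\end{equation}
The number $2j+3l$ takes each of the values $0,2,3,4,\dots$ once, so $\dim\Pp=N(N+1)/2$. Let $C=C_F\subset\bar S$ be the curve defined by the homogenisation of $F$.

The curve $C$ never contains $(1:0:0)$. Its points at infinity are the roots of a polynomial $\theta^N+c_2\theta^{N-2}+\dots+c_N$ with arbitrary coefficients. So for generic $F$ it meets $w=0$ transversally, in a divisor $D$ of $N$ distinct points. As the constant term of $F$ is free, the generic $C$ also avoids $o$ and is smooth. It is a weighted complete intersection of degrees $6$ and $N$. Hence it is connected, with canonical bundle $\mathcal O_C(N+6-7)=\mathcal O_C((N-1)D)$ \cite{Dolgachev}. Its genus is therefore $g=1+N(N-1)/2$.

The function $s=\eta/(2\alpha\lambda)$ has a simple pole at each point of $D$. By \eqref{sextic} and $2\mu=\eta+\xi+2\lambda^2+k\lambda$, near $D$ we have
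\begin{equation}\label{asym}
\xi=O(s),\qquad \lambda=s^2+O(s),\qquad \mu=\lambda^2+\alpha s^3+O(s^2).
\end{equation}

The function $\mu$ vanishes on two lines of $S$, namely $\mu=\lambda=0$ and $\mu=\lambda+\beta=0$. On each of them $F$ is a monic polynomial of degree $N$ in $\nu$, which generically does not vanish at $\nu=0$. So the two lines cut divisors $E$ and $E'$ of degree $N$ on $C$, and
\begin{equation}\label{div}
(\lambda)\geq E-2D,\qquad(\lambda+\beta)\geq E'-2D,\qquad(\mu)=3E+E'-4D .
\end{equation}
Finally, after the substitution $\nu=\lambda^3(\lambda+\beta)/\mu$, the expression $\mu^NF$ is a polynomial in $\lambda$ and $\mu$. It is monic of degree $2N$ in $\mu$ and monic of degree $4N$ in $\lambda$.

\subsection{Linearisation}\label{sec:lin}
Fix a generic $F$. For $j\in\mathbb Z$ put $(\varepsilon_j,E_j)=(\beta,E')$ if $4$ divides $j$, and $(\varepsilon_j,E_j)=(0,E)$ otherwise. Given a line bundle $\E$ of degree $g-1+N$ on $C$, define
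\[
\E_0=\E,\qquad \E_{j+1}=\E_j(D-E_j).
\]
We regard sections of $\E_j$ as meromorphic sections of $\E$. By \eqref{div}, multiplication by $\mu$ is an isomorphism $\E_j\to\E_{j+4}$. Each $\E_j(-D)$ has degree $g-1$, so for generic $\E$
\begin{equation}\label{van}
H^0(\E_j(-D))=H^1(\E_j(-D))=0\quad\text{for all }j .
\end{equation}
Then $h^0(\E_j)=N$, and a section of $\E_j$ is uniquely determined by its leading terms at $D$, which may be chosen freely.

Choose a basis of $H^0(\E)$ and write it as a column $u_0$. Let $u_j$ be the basis of $H^0(\E_j)$ with the same leading terms at $D$ as $s^ju_0$. By \eqref{asym} and \eqref{div}, the entries of $u_{j+1}$ and of $(\lambda+\varepsilon_{j-1})u_{j-1}$ are sections of $\E_j(D)$ with equal leading terms. Their difference lies in $H^0(\E_j)$. Likewise $u_{j+4}$ and $\mu u_j$ have equal leading terms. Hence there are constant matrices $f_j=f_{j+4}\in M_N$ such that
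\begin{equation}\label{rec}
u_{j+1}=f_ju_j+(\lambda+\varepsilon_{j-1})u_{j-1},\qquad u_{j+4}=\mu u_j .
\end{equation}
Using the recurrence twice gives, near $D$,
\[
\mu u_{j-1}=u_{j+3}=\lambda^2u_{j-1}+s^3(f_j+f_{j+2})u_{j-1}+O(s^{j+1}).
\]
The leading terms of $u_{j-1}$ at the $N$ points of $D$ form a basis of $\Cp^N$. So \eqref{asym} forces $f_j+f_{j+2}=\alpha$.

Now set $X=f_0$ and $Y=f_1$, and let $L$ be the matrix \eqref{LM} built from them. Since $f_2=\alpha-X$ and $f_3=\alpha-Y$, the relations \eqref{rec} give
\begin{equation}\label{eigv}
L(\lambda)\Psi=\mu\Psi,\qquad \Psi=\begin{pmatrix}u_0\\ \lambda u_{-1}\end{pmatrix}.
\end{equation}
The entries of $\Psi$ are a basis of $H^0(\E(D))$. Every fibre of $\lambda\colon C\to\mathbb P^1$ is linearly equivalent to $2D$. By \eqref{van}, restriction of $H^0(\E(D))$ to such a fibre is an isomorphism. Thus the entries of $\Psi$ have no common zero, and the values of $\Psi$ on a generic fibre are a basis of $\Cp^{2N}$. It follows that
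\begin{equation}\label{char}
\det\bigl(\mu-L(\lambda)\bigr)=\mu^NF .
\end{equation}

The pair $(X,Y)$ determines the data we started from. Indeed, it determines $F$ by \eqref{char}. Since $\lambda$ and $\mu$ separate generic points of $C$, the eigenvalues of $L(\lambda)$ are generically simple, so the pair also determines the map $\Psi\colon C\to\mathbb P^{2N-1}$. This map gives back $\E(D)$, as the pull-back of $\mathcal O(1)$, and $u_0$ up to a scalar.

The generic triples $(F,\E,u_0)$, with $u_0$ taken up to a scalar, form a $PGL_N$-bundle over an open part of the relative Picard variety. This is an irreducible variety of dimension
\[
\frac{N(N+1)}2+g+(N^2-1)=2N^2 .
\]
Our construction is algebraic in the triple and injective. Since $M_N\times M_N$ has the same dimension, \emph{the map $(F,\E,u_0)\mapsto(X,Y)$ is birational}. A change of the basis $u_0$ conjugates $(X,Y)$.

By density, for every pair $(X,Y)$ the function $\mu^{-N}\det(\mu-L)$ has the form \eqref{F}. Its coefficients $H_a=H_{ijl}$ are polynomials in $X$ and $Y$. They are invariants by \eqref{lax}, and they are independent because a generic $F$ is attained. For example,
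\[
H_{N-1,0,0}=-\tr\bigl((\alpha-Y)(\alpha-X)(YX+\beta)\bigr).
\]
This proves Theorem \ref{thm2}(a). It also identifies the generic level set, modulo conjugation, birationally with $\mathrm{Pic}^{g-1+N}(C)$.

To find the action of $\Phi$, apply the construction to $\hat\E=\E(D-E)$, with $\hat u_0$ having the leading terms of $su_0$. Then $\hat\E_j=\E_{j+1}$ and $\hat u_j=u_{j+1}$ for $j=-1,1,2$. Writing \eqref{rec} for both sets of data, we get
\begin{align*}
u_2&=\hat X\hat u_0+\lambda u_0=Yu_1+(\lambda+\beta)u_0,\\
u_3&=\hat Yu_2+(\lambda+\beta)\hat u_0=(\alpha-X)u_2+\lambda u_1 .
\end{align*}
The first line says $\hat X\hat u_0=Yu_1+\beta u_0$. Its leading terms give $\hat X=Y$, and then $\hat u_0=u_1+\beta Y^{-1}u_0$. Consequently
\[
(\lambda+\beta)\hat u_0-\lambda u_1=\beta Y^{-1}\bigl(Yu_1+(\lambda+\beta)u_0\bigr)=\beta Y^{-1}u_2,
\]
and the second line gives $\hat Y=\alpha-X-\beta Y^{-1}$. So $\Phi$ is the translation
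\begin{equation}\label{transl}
\E\longmapsto\E(D-E),
\end{equation}
which proves Theorem \ref{thm2}(b).

\subsection{Liouville integrability}
The form $\tr(dY\wedge d(Y^{-1}))=-\tr(Y^{-1}dY\wedge Y^{-1}dY)$ vanishes. Hence $\Phi$ preserves the symplectic form $\tr(dX\wedge dY)$. It also preserves the matrix $K=[X,Y]$, which is the moment map for conjugation.

We show that the $H_a$ commute by the Adler--Kostant--Symes argument. Consider the difference operators $\phi=\sum_r\phi^{(r)}\Lambda^r$, where the sum is finite, $(\Lambda u)_j=u_{j+1}$, and the coefficients are $4$-periodic sequences in $M_N$. This algebra has the trace $\Tr\phi=\sum_{j=0}^3\tr\phi^{(0)}_j$. The recurrence in \eqref{rec} reads $\A u=\lambda u$, with
\[
\A=\Lambda^2-\Lambda f-\varepsilon .
\]
On the sequences with $u_{j+4}=\mu u_j$, the operator $\A$ is a $4N\times4N$ matrix. For generic data its eigenvalues are the $4N$ values of $\lambda$ on a fibre of $\mu\colon C\to\mathbb P^1$. Its characteristic polynomial is therefore $\mu^NF$. By Newton's identities, the $H_a$ are polynomials in the functions $I=\frac1m\Tr(\A^m\Lambda^{-4l})$.

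We have $dI=\Tr(\phi\,d\A)$, where $\phi=\A^{m-1}\Lambda^{-4l}$ commutes with $\A$. With $a=\phi^{(-1)}$ this becomes
\[
dI=-\tr\bigl((a_0-a_2)\,dX+(a_1-a_3)\,dY\bigr).
\]
Let $I'$ be a second such function. Split $\phi=\phi_-+\phi_+$ into negative and non-negative powers of $\Lambda$. Up to the sign convention for the bracket,
\[
\{I,I'\}=\sum_{j=0}^3\tr(a_{j+1}a'_j-a_ja'_{j+1})=\Tr\bigl(\A[\phi_-,\phi'_-]\bigr).
\]
As $\phi$ and $\phi'$ commute with $\A$, the last expression equals
\[
\Tr\bigl(\A[\phi_+,\phi'_+]\bigr)=-\sum_{j=0}^3\varepsilon_j\tr\bigl[\phi^{(0)}_j,\phi'^{(0)}_j\bigr]=0 .
\]

To complete the family, let $K_{[r]}$ be the upper left $r\times r$ block of $K$. The $N(N-1)/2$ Gelfand--Zeitlin functions $\tr K_{[r]}^m$, with $1\le m\le r\le N-1$, are in involution, and they are independent on a generic conjugacy class of traceless matrices \cite{KW}. Every traceless matrix is a commutator, so this applies to $K$. The $H_a$ are unchanged by conjugation. Hence they commute with these functions and are independent of them. Altogether we have $N^2$ independent invariants in involution, which proves Theorem \ref{thm2}(c).

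\subsection{Simplicity of the Jacobians}
Let $N\geq3$. We use a monodromy argument, in the spirit of \cite{CvdG}, taking into account that $\bar S$ is singular. For dual varieties, the Picard--Lefschetz formula and the global invariant cycle theorem see \cite[Chapters 2--4]{Voisin}.

Let $U\subset\Pp$ be the set where $C_F$ is smooth and avoids $o$. Its complement has three parts.

First, $C_F$ may be singular at infinity. There $1/s$ and $\theta=\xi/s$ are local coordinates on $\bar S$. Since $N\geq3$, the sum in \eqref{F} contains monomials with leading behaviour $s^N$, $\theta s^N$ and $s^{N-1}$. So a singularity at a given point imposes three independent conditions, and this part has codimension at least two.

Second, $C_F$ may be singular at a point of $S\setminus\{o\}$. The monomials in \eqref{F} include $1,\xi,\lambda,\eta$, so they embed $S$. The closure $\Delta$ of this part is thus an affine piece of the dual variety of $S$. It is irreducible and is not a hyperplane. If it is a hypersurface, its generic member has a single node. Loops around $\Delta$ then act on $\mathsf H=H^1(C,\mathbb Q)$ as transvections along vanishing cycles, which are all conjugate up to sign.

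Third, $F$ may lie in the hyperplane $\Pi=\{F(o)=0\}$. A generic $F\in\Pi$ has generic linear part at $o$. So $\mu,\nu$ are local coordinates on the surface $F=0$ in $\Cp^3$, and in them $C_F$ is given by $\mu\nu+(\text{terms of order}\geq3)=0$. This is a node, and the monodromy around $\Pi$ is unipotent.

Let $\Gamma$ be the monodromy group of the family over $U$, and $\mathsf W\subset\mathsf H$ the span of the vanishing cycles of $\Delta$. Loops around $\Delta$ act trivially on the orthogonal complement $\mathsf W^\perp$ for the intersection form. So $\Gamma$ acts on $\mathsf W^\perp$ through $\pi_1(\Pp\setminus\Pi)=\mathbb Z$, with a unipotent generator. If $\mathsf W^\perp\ne0$, there is therefore a non-zero $\Gamma$-invariant class. By the global invariant cycle theorem it comes from $H^1$ of a smooth compactification of the total space of the family. But that space is rational, since $S$ is rational and $F=0$ can be solved for the constant term. Its $H^1$ vanishes. Hence $\mathsf W=\mathsf H$.

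A non-zero $\Gamma$-stable subspace of $\mathsf H$ now pairs non-trivially with some vanishing cycle. It contains that cycle, hence all of them, and so equals $\mathsf H$. Moreover $\Gamma$ is generated by unipotent elements, because $\Pp$ is simply connected. A subspace stable under a power of a unipotent element is stable under the element itself. So every subgroup of finite index in $\Gamma$ also acts irreducibly.

The endomorphisms of the very general Jacobian form a lattice on which $\Gamma$ acts, preserving the positive definite Rosati form. They therefore commute with a subgroup of finite index. A non-trivial abelian subvariety is the image of an endomorphism, and would contradict irreducibility. So the very general Jacobian is simple.

Next, the class of $D-E$ has infinite order for very general $F$. Otherwise a fixed multiple of it would vanish for generic $F$, and for some $m\geq1$ we would have $\tr X_{4m}=\tr X_0$ identically. Now \eqref{mcm} implies
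\[
X_{n+4}=X_n+\beta\bigl(X_{n+1}^{-1}-X_{n+3}^{-1}\bigr).
\]
Take $(X_0,X_1)=(RX,RY)$, with $X,Y$ generic and $R\to\infty$. Then $X_{4j+1}=RY+O(1)$ and $X_{4j+3}=-RY+O(1)$, so
\[
\tr X_{4m}-\tr X_0=2m\beta R^{-1}\tr Y^{-1}+O(R^{-2})\neq0,
\]
a contradiction.

A point of infinite order generates a Zariski dense subgroup of a simple abelian variety. So a rational invariant unchanged by conjugation is constant on the very general level set of the $H_a$, and is a rational function of them. This completes the proof of Theorem \ref{thm2}.

\section{Conclusions}\label{sec:concl}

We have shown that the Euler top and the three systems of \cite{Gub} exhaust, up to degenerations, the KHK dynamics carried by irreducible Nahm data. We have also shown that genus one is a limitation of that construction only: the maps \eqref{dweier} answer the request of \cite{PPS} for Lax representations in unbounded dimension and genus. A characterisation of all integrable KHK maps is beyond our results.

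We end with the coupled Euler tops
\begin{equation}\label{cet}
\dot x_1=x_2x_3,\quad\dot x_2=x_1x_3,\quad\dot x_3=x_1x_2+x_4x_5,\quad\dot x_4=x_3x_5,\quad\dot x_5=x_3x_4 .
\end{equation}
Their KHK map has four independent invariants \cite{PPS}. The $3\times3$ matrices tried in \cite{Gub} give only three invariants of the flow and an overdetermined discretisation. This failure is due to the choice of matrices.

Put $r^\pm=(x_1\pm x_2,\,x_4\pm x_5)$. For any constant $O\in O(2)$, the vectors $u=\frac12(r^++Or^-)$ and $v=\frac12(r^+-Or^-)$ satisfy
\[
\dot u=x_3v,\qquad\dot v=x_3u,\qquad\dot x_3=u\cdot v .
\]
Let $\rho(u)=u_1\sigma_1+u_2\sigma_3$, so that $\rho(u)\rho(v)+\rho(v)\rho(u)=2\,u\cdot v$. Then the $4\times4$ matrices
\begin{equation}\label{cetT}
T_1=\tfrac12\,e_1\otimes\rho(u),\qquad T_2=\tfrac12\,e_2\otimes\rho(v),\qquad T_3=\tfrac12\,x_3\,e_3\otimes1
\end{equation}
solve \eqref{nahm}.

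The matrices $e_i\otimes e_i$ are commuting involutions, and the third is the product of the first two. Hence $\tau((2\T)^k)$ is the average of
\[
\bigl(\rho(\epsilon_1u+\epsilon_2v)+\epsilon_1\epsilon_2x_3\bigr)^k
\]
over $\epsilon_1,\epsilon_2=\pm1$. The odd powers of $\rho$ cancel when both signs are reversed, and the even powers are scalars. By Theorem \ref{thm1} the triple \eqref{cetT} is compatible. So \eqref{AB} gives a Lax pair for the KHK map of \eqref{cet}, with $O$ as a second spectral parameter.

Consider its invariant $J(\lambda,O)=\tr\bigl[(A(1-hB)^{-1})^2\bigr]$. At $\lambda=0$ we have
\[
A=-\frac{\ii}{2}\begin{pmatrix}0&\rho(r^+)\\ \rho(Or^-)&0\end{pmatrix},\qquad 1-hB=1+\frac{hx_3}{2}\,\sigma_3\otimes1,
\]
while $A(1)=2T_1-2\ii T_3$. Therefore
\[
J(0,O)=-\frac{r^+\cdot Or^-}{1-h^2x_3^2/4},\qquad \lim_{h\to0}J(1,1)=4(x_3^2-x_1^2-x_4^2).
\]
Since $O(2)$ spans $M_2$, all four functions $r_i^+r_j^-/(1-h^2x_3^2/4)$ are invariants. At $h=0$ three of them are independent and do not involve $x_3$, so $J(1,1)$ is a fourth. Independence persists for small $h$, and then for all $h$ by homogeneity. The coupled Euler tops thus lie within the reach of the Nahm approach, in both the continuous and the discrete case.

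\end{document}
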